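# Exchange-Stable Seat Arrangement with Binary Preferences: Where Do the Hard Cases Begin?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In seat arrangement, $n$ agents are placed on the vertices of an $n$-vertex seat graph. An arrangement is exchange-stable if no two agents both gain by trading seats. For binary preferences, Berriaud, Constantinescu, and Wattenhofer conjectured that such an arrangement always exists on a path, and asked whether existence is hard to decide on a cycle. We refute the conjecture and answer the question as special cases of a classification for all seat graphs of bounded degree. The classification depends only on the number $k$ of non-isolated seats. If $k\le 1+\log_2 n$, a stable arrangement always exists and is easy to find. If $k\ge C\log n$ for a large constant $C$, there are binary preferences under which every arrangement has $\Omega(k^2)$ blocking pairs. If $k=\omega(\log n)$, existence cannot be decided in polynomial time under randomized Gap-ETH. If $k=\Omega(n)$, the problem is NP-complete, and it is even NP-hard to distinguish instances with a stable arrangement from instances in which every arrangement has $n^{2-\varepsilon}$ blocking pairs.

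## 1 Introduction

Guests at a dinner, pupils in a classroom, and colleagues in an office care about who sits next to them. Bodlaender et al. [2020] model such situations by a *seat graph*, whose edges join neighboring seats. A basic requirement on a seating plan is *exchange stability*: there should be no *blocking pair*, that is, no two agents who would both gain by trading seats. Deciding whether such a plan exists is the problem Exchange-Stable Arrangement (ESA).

The simplest preferences are *binary*. Each agent approves some of the others, and her utility is her number of approved neighbors. For example, take two tables for two, and let $p_1$ approve $p_2$, $p_2$ approve $p_3$, $p_3$ approve $p_4$, and $p_4$ approve $p_1$. The plan $\{p_1,p_2\},\{p_3,p_4\}$ is blocked by $p_2$ and $p_4$. After they swap, the new plan is blocked by $p_1$ and $p_3$. The remaining plan $\{p_1,p_3\},\{p_2,p_4\}$ gives everybody utility zero, but it is exchange-stable.

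Ceylan, Chen, and Roy [2023] mapped the hard and easy cases of four seat arrangement problems on five classes of seat graphs. All the cases they left open concern ESA, and many of them concern non-negative preferences. Berriaud, Constantinescu, and Wattenhofer [2023] found that binary instances without a stable arrangement are difficult even to construct. They conjectured that on a path, two-valued non-negative preferences always admit a stable arrangement. They also left open the complexity of ESA for binary preferences on a cycle and for non-negative preferences on a path.

Earlier hardness proofs are tailored to the shape of the seat graph. We treat all shapes at once, using two aspects of the graph.

**Aspect 1: Non-isolated seats.** We compare the number $k$ of seats that have a neighbor with the number $n$ of agents.

**Aspect 2: Degree.** We bound the number of neighbors of a seat by $\Delta$. Rows, round tables, grids, and tables of fixed size all have constant $\Delta$. Some restriction is needed, because under non-negative preferences every arrangement on a single clique or a single star is stable.

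**Our contributions.** For seat graphs of bounded degree, we show that guaranteed existence and tractability both end when $k$ has order $\log n$ (see Table 1).

| Non-isolated seats | Stability guaranteed? | Complexity of ESA |
|---|---|---|
| $k\le 1+\log_2 n$ | yes [T1] | polynomial [T1] |
| $k\ge C\log n$ | no [T3] | $2^{k^2}n^{O(1)}$ time [T1] |
| $k=\omega(\log n)$ | no [T3] | not polynomial under randomized Gap-ETH [T6] |
| $k\ge n^{\varepsilon}$ | no [T3] | NP-hard under randomized reductions [T5] |
| $k=\Omega(n)$ | no [T3] | NP-complete [T4] |

*Table 1: Binary preferences and constant $\Delta$, with $C$ depending only on $\Delta$. The lower bounds hold for every efficiently constructible family of seat graphs in the given range. T1 needs no degree bound, and T5 allows $\Delta\le k^{1/9}$.*

1. We refute the path conjecture for every $n\ge 11\,000$. More generally, a random tournament leaves $\Omega(k^2)$ blocking pairs in every arrangement on every bounded-degree seat graph with $k\ge C\log n$.
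2. We give one reduction that works for all these seat graphs. It shows that ESA with binary preferences is NP-complete on paths, cycles, matchings, grids, and every other constructible bounded-degree family without isolated seats. This settles both complexity questions above. The reduction also gives a gap of zero versus $n^{2-\varepsilon}$ blocking pairs, and the exponent $2$ is best possible.
3. We show that ESA with binary preferences is fixed-parameter tractable with respect to $k$ on all seat graphs. This settles the open non-negative cases of Ceylan et al. for the parameter $k$ when the number of preference values is bounded.

**Paper outline.** Section 2 fixes notation. Section 3 treats existence, and Section 4 proves NP-completeness. Section 5 extends hardness to growing degrees and to small $k$. Section 6 lists what remains open.

**Related work.** ESA generalizes the NP-hard exchange-stable roommates problem [Cechlárová and Manlove, 2005]. Ceylan et al. [2023] prove NP-hardness on a cycle using four non-negative values, and on a path using negative values. Kawase and Miyazaki [2024] prove it on grids, also using negative values. Symmetric preferences always admit a stable arrangement [Massand and Simon, 2019].

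Berriaud et al. [2023] give binary no-instances on cycles and verify their path conjecture for up to seven agents. They prove it for swaps over distance at most two, and they study the expected number of stable arrangements under Erdős–Rényi preferences. Aziz et al. [2024] give polynomial-time algorithms for binary preferences on paths and cycles when only nearby agents may swap.

Our threshold adapts the classical upper and lower bound arguments for Ramsey numbers [Erdős and Szekeres, 1935; Erdős, 1947]. Our source problem is a variant of the conflict graph of Feige et al. [1996]. To make the reduction deterministic, we use non-malleable two-source extractors, introduced by Cheraghchi and Guruswami [2014] and constructed by Chattopadhyay, Goyal, and Li [2016]. Goldreich and Wigderson [2021] used such extractors to build robustly asymmetric graphs.

## 2 Preliminaries

Write $[n]=\{1,\dots,n\}$. An instance has a set $P$ of $n$ agents, a function $\mathsf{sat}_p\colon P\setminus\{p\}\to\mathbb R$ for each $p\in P$, and a seat graph $G$ with $n$ vertices. An *arrangement* is a bijection $\sigma\colon P\to V(G)$. The *utility* of $p$ is the sum of $\mathsf{sat}_p(q)$ over the agents $q$ seated next to $p$. Two agents form a *blocking pair* if exchanging their seats strictly increases both utilities. An arrangement is *(exchange-)stable* if it has no blocking pair.

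> **ESA**
> **Input:** An instance $(P,(\mathsf{sat}_p)_{p\in P},G)$.
> **Question:** Does a stable arrangement exist?

Preferences are *binary* if all values lie in $\{0,1\}$, and then $p$ *approves* $q$ if $\mathsf{sat}_p(q)=1$. They are *one-way* if, in addition, no two agents approve each other.

Throughout, $k\ge2$ is the number of non-isolated seats, $\Delta\ge1$ is an upper bound on the degrees of $G$, and $D=\Delta+1$. A *seat family* is a sequence $G_1,G_2,\dots$ in which $G_s$ has at least $s$ seats and can be computed in time polynomial in $s$. ESA *on* a family is its restriction to these seat graphs.

**Observation 1.** *Under non-negative preferences, an agent on an isolated seat is in no blocking pair.*

Indeed, the other agent would have utility zero after the exchange.

## 3 Exchange-Stable Arrangement: Existence

We begin with small $k$. Here we can choose the non-isolated agents so that letting them pick seats in turn gives a stable result.

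**Theorem 1.** *Suppose that the preferences are non-negative and each agent uses at most $m\ge2$ distinct values. If $n\ge m^{k-1}$, then a stable arrangement exists and can be found in polynomial time. Hence ESA for such preferences is solvable in time $m^{k^2}$ times a polynomial in the input size.*

*Proof.* Let $P_1=P$. For $i=1,\dots,k$, pick $p_i\in P_i$. If $i<k$, let $P_{i+1}$ be a largest subset of $P_i\setminus\{p_i\}$ on which $\mathsf{sat}_{p_i}$ is constant, and call this constant $c_i$. Set $c_k=0$. Since $|P_{i+1}|\ge\lceil(|P_i|-1)/m\rceil$, induction gives $|P_i|\ge m^{k-i}$, so all picks are possible.

Seat $p_1,\dots,p_k$ in this order. Agent $p_i$ values a free non-isolated seat at the sum of her preferences for its already seated neighbors, plus $c_i$ for each free neighboring seat. She takes a seat of largest value. All other agents take isolated seats.

The value of a seat for $p_i$ equals her final utility on it, however $p_{i+1},\dots,p_k$ fill the remaining non-isolated seats. So $p_i$ does not gain by an exchange with any $p_j$ with $j>i$. By Observation 1, the arrangement is stable.

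If $n<m^{k-1}$, we try all of the at most $n^k\le m^{k^2}$ ways to fill the non-isolated seats. ∎

For the negative results we use random tournaments, in which every pair is oriented independently by a fair coin. We read a tournament as preferences by letting each agent approve those she beats. Every edge of the seat graph then contributes exactly one to the total utility, so many agents always have room to improve. On a path this gives a short proof.

**Theorem 2.** *For every $n\ge 11\,000$, there are binary preferences with no stable arrangement on the path with $n$ seats.*

*Proof.* Take a random tournament, fix an arrangement, and reveal the $n-1$ arcs between neighbors. The utilities sum to $n-1$, so at least $(n+1)/2$ agents have utility at most one. At least $(n-3)/2$ of them occupy inner seats. Among these, choose $t\ge(n-3)/6$ agents whose positions are congruent modulo $3$.

Two chosen agents block if each approves both neighbors of the other. This event prescribes four unrevealed arcs, and different pairs of chosen agents use disjoint sets of arcs. We have $\binom t2\ge n(n-12)/72$ and $\ln(16/15)>2/31$. Hence the arrangement is stable with probability at most
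$$(15/16)^{\binom t2}\le \exp\bigl(-n(n-12)/1116\bigr).$$
There are at most $n^n$ arrangements, and $n-12>1116\ln n$ for $n\ge11\,000$. So the expected number of stable arrangements is less than one. ∎

We now isolate the property of tournaments that is needed for arbitrary seat graphs. Let $T$ be a tournament on $[n]$, whose elements we call *labels*.

A *fan* consists of a label, called its *center*, and a multiset of between $1$ and $\Delta$ other labels, called its *leaves*. Two fans are *disjoint* if they share no label. Two disjoint fans *clash* if the center of each beats more than half of the leaves of the other, counted with multiplicity.

For $t_0\ge2$ and $\beta>0$, call $T$ *$(t_0,\beta)$-restless* if every set of $t\ge t_0$ pairwise disjoint fans contains at least $\beta\binom t2$ clashing pairs. By averaging over subsets, it suffices to check this for $t=\lceil t_0\rceil$.

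**Lemma 1.** *A random tournament on $[n]$ is $(600D\ln n,\,1/32)$-restless with probability at least $1-1/n$.*

*Proof.* Consider two disjoint fans. The number of leaves of the second that the first center beats is distributed symmetrically about half the number of these leaves. It equals that half with probability at most $1/2$, because reversing one relevant arc changes it. So it exceeds the half with probability at least $1/4$. The event with the roles of the fans exchanged uses other arcs, since no center is a leaf of its own fan. Thus the fans clash with probability at least $1/16$.

Fix $t=\lceil600D\ln n\rceil$ pairwise disjoint fans. Different pairs of them clash independently. By the Chernoff bound, the probability of fewer than $\binom t2/32$ clashes is at most $\exp(-t(t-1)/256)\le n^{-2Dt}$. There are at most $n^D$ fans, and hence at most $n^{Dt}$ sets to consider. A union bound finishes the proof. ∎

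The reduction in Section 4 modifies a tournament in a limited way, so we allow for such modifications now. Suppose that we are given the following data:

- a label $\lambda(p)\in[n]$ for each agent $p$, with each label used at most $h$ times;
- a set of agents called *passive*;
- a set of *special* unordered pairs of distinct labels, with each label in at most $g$ of them.

Binary preferences are *$(h,g)$-patterned on $T$* if, for such data, the following hold.

- **(P1)** The preferences are one-way.
- **(P2)** Agent $p$ does not approve $q$ if they have the same label or are both passive.
- **(P3)** For all other $p,q$ whose labels do not form a special pair, $p$ approves $q$ if and only if $\lambda(p)$ beats $\lambda(q)$.

Given an arrangement, call an edge of $G$ *active* if its two agents have different labels and are not both passive. An agent is *exposed* if her seat lies on an active edge.

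**Lemma 2.** *Let the preferences be $(h,g)$-patterned on a $(t_0,\beta)$-restless tournament. Suppose that an arrangement has at least $A$ exposed agents, where*
$$t:=\frac{A}{2hD^4}\ \ge\ \max\{t_0,\ 8g/\beta\}.$$
*Then it has at least $\beta t^2/8$ blocking pairs.*

*Proof.* Let $u(p)$ be the utility of $p$, and let $r(p)$ be the number of active edges at her seat. By (P1) and (P2), an active edge contributes at most one to the total utility, and other edges contribute nothing. Therefore
$$\sum_p\bigl(u(p)-r(p)/2\bigr)\le0.$$
Call an exposed agent *critical* if $u(p)\le r(p)/2$. Her term in the sum is at least $-\Delta/2$. Every other exposed agent has a term of at least $1/2$, and the remaining terms are zero. So at least $A/D$ agents are critical. Among them, at least $A/(2D^2)$ have the same value $r(p)=r$ and are either all passive or all non-passive.

Give each of these agents $p$ a fan. Its center is $\lambda(p)$, and its leaves are the labels of her neighbors along active edges. A label occurs in the fans of at most $h+h\Delta=hD$ agents. So each fan meets at most $hD^2$ fans, including itself. We can therefore greedily choose $t'\ge t$ of the agents with pairwise disjoint fans.

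At least $\beta\binom{t'}2\ge\beta t'^2/4$ pairs of these fans clash. Discard a pair if the center of one fan forms a special pair with a leaf of the other. As the fans are disjoint, this discards at most $gt'\le\beta t'^2/8$ pairs.

Let $p,q$ be the agents of a remaining pair, and let $a$ be a neighbor of $q$ along an active edge. The labels of $p$ and $a$ are different and do not form a special pair. Moreover, $p$ and $a$ are not both passive, since $q$ and $a$ are not. So (P3) applies, and $p$ approves more than $r/2$ of these $r$ neighbors of $q$. None of them is $p$ or $q$, so all of them are neighbors of $p$ after the exchange. Since $u(p)\le r/2$, agent $p$ gains. By symmetry, so does $q$. ∎

**Theorem 3.** *Let $k\ge1200D^5\ln n$, and let the preferences be a random tournament. With probability at least $1-1/n$, every arrangement on every $n$-seat graph with $k$ non-isolated seats and degrees at most $\Delta$ has at least $k^2/(1024D^8)$ blocking pairs.*

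*Proof.* Give each agent her own label, with no passive agents and no special pairs. Every arrangement then has $k$ exposed agents. Apply Lemmas 1 and 2 with $h=1$, $g=0$, and $A=k$. ∎

## 4 Exchange-Stable Arrangement: Complexity

This section proves our main hardness result.

**Theorem 4.** *On every seat family with $\Delta=O(1)$ and $k=\Omega(n)$, ESA is NP-complete for one-way binary preferences. Moreover, for every $\varepsilon>0$, it is NP-hard to distinguish such instances with a stable arrangement from those in which every arrangement has at least $n^{2-\varepsilon}$ blocking pairs.*

We reduce from the following problem, where $0<\eta\le1$ is a constant.

> **$\eta$-Gap Selection**
> **Input:** $N$ items, each with two or three options, and a set of *conflicts*. A conflict is a pair of options of different items. Two items share at most one conflict, and each item is in at most five.
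> **Task:** Distinguish *solvable* instances, where one can choose an option of every item without conflict, from *far* instances, where every conflict-free choice for a subset of the items omits at least $\eta N$ items.

This problem is NP-hard for some $\eta$, as we now check. Consider 3-CNF formulas with $M$ clauses in which each clause has three distinct variables and each variable occurs in exactly five clauses. For some $\eta'>0$, it is NP-hard to distinguish satisfiable formulas of this form from those in which every assignment violates at least $\eta'M$ clauses [Feige, 1998].

Create an item for each variable, with the truth values as options, and an item for each clause, with its literals as options. Let each literal conflict with the value that falsifies it. Then $N=8M/5$, and a satisfiable formula gives a solvable instance. A conflict-free choice that omits $w$ items extends to an assignment violating at most $5w$ clauses. So $\eta=\eta'/8$ works. Taking disjoint copies of an instance preserves both being solvable and being far.

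The next lemma is the reduction. It takes the seat graph as part of its input.

**Lemma 3.** *Suppose that we are given a seat graph $G$, a $(t_0,\beta)$-restless tournament $T$ on $[n]$, and an instance of $\eta$-Gap Selection with $N$ items, such that*
$$\frac{960D^5}{\eta\beta}\le N\le\frac{k}{3D^2}\qquad\text{and}\qquad t_0\le\frac{\eta k}{144D^7}.\tag{1}$$
*In polynomial time we can construct one-way binary preferences for $n$ agents with the following properties.*

1. *If the instance is solvable, there is a stable arrangement on $G$. This holds even if $T$ is not restless.*
2. *If the instance is far, every arrangement on $G$ has at least $\eta k^2/(2592D^9N)$ blocking pairs.*

*Proof.* Let $b=\lfloor k/(3D^2N)\rfloor\ge1$, so that
$$\frac{k}{6D^2}\le Nb\le\frac{k}{3D^2}.\tag{2}$$

**Agents.** Create $b$ *cells* for each item. A cell consists of one *selector* and, for each option of the item, a group of $\Delta$ *escorts*. Each cell has at most $3D$ agents, so by (2) the cells have at most $k$ agents in total. Add *fillers* to bring the total to exactly $k$. Then add $n-k$ *outsiders*.

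**Preferences.** Each cell receives its own label, shared by its members. Each filler and each outsider also receives her own label. The escorts and fillers are passive. The labels of two cells form a special pair if their items share a conflict.

Consider two such cells, where option $o$ of the first item conflicts with option $o'$ of the second. The first selector approves the $o'$-group of the second cell, and the second selector approves the $o$-group of the first cell. There are no other approvals between these two cells. All remaining approvals are given by (P2) and (P3). The resulting preferences are $(3D,5b)$-patterned on $T$.

**Claim 1.** *A conflict-free choice for all items yields a stable arrangement.*

*Proof.* At most $\Delta^2+1\le D^2$ seats lie within distance two of any seat. By (2), we can greedily find $Nb$ non-isolated seats at pairwise distance at least three. Put the selectors there. Fill the seats next to each selector with escorts from her own cell, all from the group of the chosen option. Put the other passive agents on the remaining non-isolated seats, and put the outsiders on the isolated seats.

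All utilities are zero by (P2). Outsiders are in no blocking pair by Observation 1. Three kinds of pairs remain.

- *A passive agent $z$ and a selector $p$.* After the exchange, the only possible non-passive neighbor of $z$ is $p$. They are neighbors only if they were neighbors before, in which case they belong to the same cell. So $z$ does not gain.
- *Two passive agents $z,z'$.* For both to gain, $z$ must sit next to a selector $p$ approved by $z'$, and $z'$ must sit next to a selector $q$ approved by $z$. Then $\lambda(z)=\lambda(p)$ and $\lambda(z')=\lambda(q)$. Passive agents approve only through (P3), so each of these labels would beat the other, which is impossible.
- *Two selectors.* For both to gain, each must approve an escort from the chosen group of the other. If their labels form a special pair, the two chosen options conflict. Otherwise, each label beats the other. Both cases are impossible. ◇

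Now suppose that the instance is far, and fix any arrangement. Call a selector *settled* if her seat is non-isolated and all her neighbors belong to her cell. Let $U$ be the number of unsettled selectors.

**Claim 2.** *If $U\ge\eta Nb/4$, there are at least $5\eta Nb^2/(24D^5)$ blocking pairs.*

*Proof.* An unsettled selector on a non-isolated seat is exposed. Exactly $k$ agents are not outsiders, so there are at least as many outsiders on non-isolated seats as selectors on isolated seats. These outsiders are exposed too. Hence at least $U$ agents are exposed.

Apply Lemma 2 with $A=\eta Nb/4$, $h=3D$, and $g=5b$, which gives $t=\eta Nb/(24D^5)$. By (1) and (2), we have $t\ge t_0$ and $t\ge40b/\beta=8g/\beta$. The number of blocking pairs is therefore at least $\beta t^2/8\ge gt$, as claimed. ◇

**Claim 3.** *If $U<\eta Nb/4$, there are at least $\eta Nb^2/72$ blocking pairs.*

*Proof.* Fewer than $\eta N/2$ items have more than $b/2$ unsettled selectors. Omit these items. Every settled selector sits next to an escort from one of her at most three groups. So for each remaining item, we can choose an option such that at least $b/6$ of its settled selectors sit next to an escort of that option.

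This choice has at least $\eta N/2$ conflicts. Otherwise, dropping one item from each conflict would give a conflict-free choice that omits fewer than $\eta N$ items.

Consider one of these conflicts. From each of its two items, take a settled selector who sits next to an escort of the chosen option. Both have utility zero, they are not neighbors, and each approves a neighbor of the other. So they block. Each conflict thus gives at least $b^2/36$ blocking pairs, and different conflicts give different pairs. ◇

In both cases there are at least $\eta Nb^2/(72D^5)$ blocking pairs. By (2), this is at least $\eta k^2/(2592D^9N)$. ∎

Lemmas 1 and 3 already give a randomized reduction. For a deterministic one, we must construct a restless tournament. The difficulty is that the leaves of a fan can be arbitrary functions of its center. Non-malleable extractors are designed to withstand this kind of dependence. We use the following result, keeping only the first output bit of the extractor. Recall that a random string has min-entropy at least $a$ if it takes no value with probability above $2^{-a}$.

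**Fact** [Chattopadhyay et al., 2016, Theorem 1 of the arXiv version]. *There is $\rho>0$ such that, for every fixed $d$ and all large $\ell$, there is a function $E\colon\{0,1\}^\ell\times\{0,1\}^\ell\to\{0,1\}$, computable in time polynomial in $\ell$, with the following property. Let $X,Y$ be independent random $\ell$-bit strings of min-entropy at least $\ell-\ell^\rho$. Let $(f_1,f_1'),\dots,(f_d,f_d')$ be pairs of maps from $\{0,1\}^\ell$ to itself such that in each pair at least one map has no fixed point. Then replacing the first entry of*
$$\bigl(E(X,Y),\ E(f_1(X),f_1'(Y)),\ \dots,\ E(f_d(X),f_d'(Y))\bigr)$$
*by an independent fair bit changes the distribution by at most $2^{-\ell^{\Omega(1)}}$ in total variation distance.*

**Lemma 4.** *For fixed $\Delta$ and $\gamma>0$, there are a constant $\beta>0$ and a deterministic algorithm that, for all large $n$, constructs a $(\gamma n,\beta)$-restless tournament on $[n]$ in time polynomial in $n$.*

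*Proof.* We first need a rule for deciding which of two labels is the first argument of $E$. For an integer $B$, let $w=\lceil\gamma B/(4D)\rceil$. We want a tournament $R$ on $[B]$ with the following property:

> (∗) Among any $w$ pairwise disjoint non-empty subsets of $[B]$ of size at most $D$, there are two, $I$ and $J$, such that every element of $I$ beats every element of $J$.

A random tournament violates (∗) with probability at most $B^{Dw}(1-2^{-D^2})^{\binom w2}$, which tends to zero as $B$ grows. Fix suitable $B$ and $R$. They depend only on $\Delta$ and $\gamma$, and are built into the algorithm.

**Construction.** Identify the labels with distinct strings of length $\ell=\lceil\log_2n\rceil$. Split them into $B$ blocks of size at most $2n/B$, indexed by $[B]$. Take $E$ from the Fact with $d=2\Delta$. If the block of $x$ beats the block of $y$ in $R$, let $x$ beat $y$ when $E(x,y)=1$, and let $y$ beat $x$ otherwise. Orient the pairs inside a block arbitrarily.

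**Two large sets of fans.** Consider at least $\gamma n$ pairwise disjoint fans. There are at most $n$ of them, so it suffices to find $\beta n^2$ clashing pairs.

Write each fan as a sequence $(x_0,\dots,x_r)$ consisting of its center followed by its distinct leaves. Its *type* is the corresponding sequence of blocks. There are at most $K=\Delta B^D$ types. Call a type *popular* if at least $\gamma n/(2K)$ of the fans have it. At least $\gamma n/2$ fans have popular types.

A block meets at most $2n/B$ fans. Hence the blocks of any $w-1$ types meet fewer than $\gamma n/2$ fans. We can therefore greedily choose $w$ popular types with pairwise disjoint sets of blocks. By (∗), there are two of them such that every block of the first beats every block of the second. Let $\mathcal X$ and $\mathcal Y$ be their sets of fans.

**Counting clashes.** Draw $(x_0,\dots,x_r)\in\mathcal X$ and $(y_0,\dots,y_{r'})\in\mathcal Y$ independently and uniformly. Put $Z_{ij}=E(x_i,y_j)$. The two fans clash if
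$$Z_{0j}=1\ \text{ for all } j\in[r']\qquad\text{and}\qquad Z_{i0}=0\ \text{ for all } i\in[r].\tag{3}$$

Fix one of the $r+r'\le2\Delta$ bits $Z_{ij}$ in (3). Since the fans are disjoint, $x_i$ determines the first fan and $y_j$ determines the second. In particular, $x_i$ and $y_j$ are independent and have min-entropy $\ell-O(1)$.

For $i'\ne i$, the label $x_{i'}$ is a function of $x_i$ and always differs from it. This function extends to a map on $\{0,1\}^\ell$ without fixed points. The same holds for $y_{j'}$ as a function of $y_j$ when $j'\ne j$. For an unchanged index, we use the identity map. Every other bit in (3) differs from $Z_{ij}$ in at least one index. So the Fact applies, with pairs of maps repeated if there are fewer than $d$. It shows that $Z_{ij}$, jointly with all the other bits, is within distance $o(1)$ of an independent fair bit.

Replacing the bits one at a time shows that their joint distribution is within $o(1)$ of uniform. Thus (3) has probability at least $4^{-\Delta}/2$ for large $n$. There are at least $\frac12 4^{-\Delta}(\gamma n/(2K))^2$ clashing pairs, as required. ∎

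*Proof of Theorem 4.* Membership in NP is clear. Let $k\ge\alpha n$ for all large members of the family, and assume $\varepsilon<1$. Fix $\eta$ for which $\eta$-Gap Selection is NP-hard. Let $\gamma=\eta\alpha/(144D^7)$, and take $\beta$ from Lemma 4.

Consider an instance with $N$ items. By taking disjoint copies, we may assume that $N$ exceeds any given constant. Compute $G_s$ for $s=\lceil N^{2/\varepsilon}\rceil$, and construct the tournament of Lemma 4 for its number $n$ of seats. Since $N\le n^{\varepsilon/2}$, the conditions (1) hold with $t_0=\gamma n$.

By Lemma 3, a solvable instance yields a stable arrangement. A far instance yields $\Omega(n^{2-\varepsilon/2})$ blocking pairs in every arrangement, which exceeds $n^{2-\varepsilon}$ for large $n$. ∎

**Corollary 1.** *ESA with binary preferences is NP-complete on each of the following classes of seat graphs: single paths, single cycles, square grids, and disjoint unions of cliques of any fixed size at least two.*

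## 5 Additional Complexity Results for ESA

Random tournaments are restless for much smaller $t_0$ than the tournaments of Lemma 4. With randomized reductions, we can therefore allow many isolated seats and polynomially large degrees.

**Theorem 5.** *Fix $\varepsilon>0$. On every seat family with $k\ge n^\varepsilon$ and $\Delta\le k^{1/9}$, ESA with one-way binary preferences is NP-hard under randomized reductions. It has no polynomial-time algorithm unless $\mathsf{NP}\subseteq\mathsf{coRP}$.*

*Proof.* Take an instance of $\eta$-Gap Selection with a large number $N$ of items. Compute $G_s$ for $s=\lceil N^{2/\varepsilon}\rceil$, so that $k\ge N^2$. Draw a random tournament, and let $t_0=600D\ln n$ and $\beta=1/32$.

Replace the instance by the fewest disjoint copies that together have at least $960D^5/(\eta\beta)$ items. The new number of items is $O(k^{5/9})$, whereas $k/(3D^2)=\Omega(k^{7/9})$. Also $t_0=O(k^{1/9}\log k)$, whereas $\eta k/(144D^7)=\Omega(k^{2/9})$. So (1) holds.

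By Lemmas 1 and 3, a solvable instance always yields a yes-instance of ESA. A far instance yields a no-instance with probability at least $1-1/n$. ∎

To reach the logarithmic threshold, we use *randomized Gap-ETH* [Dinur, 2016; Manurangsi and Raghavendra, 2017]. It states that, for some $\delta_0,\eta'>0$, no bounded-error algorithm with running time $O(2^{\delta_0M})$ distinguishes satisfiable 3-CNF formulas with $M$ clauses from those in which every assignment violates at least $\eta'M$ clauses.

The transformation to five occurrences per variable [Feige, 1998] has linear size and preserves a constant gap. So the hypothesis gives constants $\delta_1,\eta>0$ for which $\eta$-Gap Selection has no bounded-error algorithm with running time $O(2^{\delta_1N})$.

**Theorem 6.** *Assume randomized Gap-ETH. On every seat family with $\Delta=O(1)$ and $k/\log n\to\infty$, ESA with one-way binary preferences has no polynomial-time algorithm.*

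*Proof.* Suppose that such an algorithm exists, and fix a small $\delta>0$. Given an instance with $N$ items, compute $G_s$ for $s=\lceil2^{\delta N}\rceil$. Then $\delta N\le\log_2n=O(\delta N)$.

Draw a random tournament, and let $t_0=600D\ln n$ and $\beta=1/32$. Since $D$ is constant and $k/\log n\to\infty$, the conditions (1) hold for all large $N$. By Lemmas 1 and 3, the supposed algorithm solves $\eta$-Gap Selection with bounded error in time $2^{O(\delta N)}$. The hidden constant does not depend on $\delta$, so a small enough $\delta$ contradicts the hypothesis. ∎

## 6 Conclusion

For binary preferences on seat graphs of bounded degree, the shape of the graph does not affect where the hard cases begin. Stability is guaranteed for up to $1+\log_2n$ non-isolated seats. It can fail at a constant multiple of this number, and under randomized Gap-ETH it is intractable beyond logarithmic $k$.

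Three questions remain. First, we locate the threshold only up to a constant factor, and we do not determine whether ESA is polynomial-time solvable for $k=C\log n$ with a large fixed $C$. Second, our lower bounds do not cover seat graphs of large degree, such as a few large cliques or stars. Third, our counterexamples on paths are large. Together with the search of Berriaud et al., Theorem 2 places the smallest one between $8$ and $11\,000$ agents.
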